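\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Im{\mathrm{Im}\,}
\def\Re{\mathrm{Re}\,}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\title{Real entire functions with real zeros and\\
a problem of Hellerstein and Williamson}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

A real entire function is one with real Taylor coefficients at the origin.
Given an integer $p\geq0$, let $V_{2p}$ consist of the products
$\exp(-az^{2p+2})g_0(z)$, in which $a\geq0$ and $g_0\not\equiv0$ is real entire,
has genus at most $2p+1$, and has no zeros off the real axis. Put $U_0=V_0$ and
$U_{2p}=V_{2p}\setminus V_{2p-2}$ for $p\geq1$. Each real entire function of
finite order with only real zeros lies in exactly one class $U_{2p}$. We prove

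\begin{thm}\label{gap}
Let $f\in U_{2p}$ be transcendental, with $f(0)\neq0$. Then no $2p+2$
consecutive Taylor coefficients of $f$ are all zero.
\end{thm}

Hellerstein and Williamson asked whether this is true, and whether there is any
bound of this kind for $p\geq1$ \cite[Problem 2.74]{HL}. I know of no earlier
solution. The function $\exp(-z^{2p+2})$ shows that $2p+2$ cannot be lowered.
For functions of infinite order there is no bound at all; see \S\ref{equality}.

The case $p=0$, that of the Laguerre--P\'olya class, is a consequence of the
following classical fact (see \cite[Ch.~VIII]{Le}).
\vspace{.1in}

\noindent
{\bf Theorem A} {\em If $f\in U_0$ is not constant, then $f'\in U_0$, and every
multiple zero of $f'$ is a zero of $f$.}
\vspace{.1in}

\noindent
For $p\geq1$ differentiation leads out of the class. This is the content of
Wiman's conjecture, settled by Sheil-Small \cite{SS} for finite order and by
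Bergweiler, Eremenko and Langley \cite{BEL} for infinite order.
\vspace{.1in}

\noindent
{\bf Theorem B} {\em Let $f$ be real entire with only real zeros. The number of
non-real zeros of $f''$ is at least $2p$ if $f\in U_{2p}$, and is infinite if
$f$ has infinite order.}
\vspace{.1in}

\noindent
Bergweiler and Eremenko \cite{BE} showed further that for $f\in U_{2p}$,
$p\geq1$, the number of non-real zeros of $f^{(n)}$ tends to infinity with $n$.
So an induction based on counting these zeros, as in Theorem A, gives no bound
that is independent of $n$.

It turns out that, although the zeros of the derivatives leave the real axis,
their multiplicities stay bounded. This holds at every point of the plane, and
$f$ may be allowed finitely many non-real zeros. Write $H=\{z:\Im z>0\}$, and
let
\begin{equation}\label{class}
f=Sg,\qquad g\in V_{2p},\qquad q=p+\nu,
\end{equation}
where $S\not\equiv0$ is a real polynomial with $\nu$ {\em distinct} zeros in $H$.

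\begin{thm}\label{mult}
Let $f$ and $q$ be as in $(\ref{class})$, and let $n\geq0$. Suppose that
$f(z_0)f^{(n)}(z_0)\neq0$ and that $f^{(n+1)}$ has a zero of finite multiplicity
$m\geq1$ at $z_0$.

{\rm (i)} If $z_0$ is not real, then $m\leq q$.

{\rm (ii)} If $z_0$ is real, then $m\leq2q+1$. Equality implies that
$$f^{(n)}(z_0)f^{(n+m+1)}(z_0)<0.$$
\end{thm}

Theorem \ref{gap} is (ii) with $z_0=0$ and $\nu=0$. In (ii) the condition
$f(z_0)\neq0$ can be dropped, since $f$ may be divided by a power of $z-z_0$.
Both bounds are attained in $U_{2p}$, for every $n$ and $p$
(\S\ref{equality}).

\begin{cor}\label{c1}
Let $f\in U_{2p}$ and $f^{(k)}\not\equiv0$. The non-real zeros of $f^{(k)}$ have
multiplicity at most $p$. Its real zeros, other than zeros of $f$, have
multiplicity at most $2p+1$.
\end{cor}

For instance, all non-real zeros of all derivatives of a function in $U_2$ are
simple. Taking $p=0$ and $g=1$ in (ii) gives

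\begin{cor}\label{c2}
Suppose that two non-zero coefficients of a real polynomial are separated by $m$
zero coefficients. Then the polynomial has at least $2\lfloor m/2\rfloor$
distinct non-real zeros. It has at least $m+1$ if $m$ is odd and the two
coefficients have the same sign.
\end{cor}

With zeros counted according to multiplicity, this is de Gua's rule.
Theorems \ref{mult} and B also show that if a real entire function $f$ of any
order has only real zeros and such a gap of length $m$, then $f''$ has at least
$2\lfloor m/2\rfloor$ non-real zeros.

The proof resembles in outline the half-plane method of \cite{BEL}, which builds on work of
Levin and Ostrovskii \cite{LeO} and Sheil-Small \cite{SS}. There one continues
inverse branches of the Newton function $F=z-f/f'$ inside $H$. A comparison of
valence with the number of poles produces curves that tend to infinity in $H$.
Between two such curves an auxiliary function, analytic in $H$, has to be large,
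and an estimate on large semicircles limits the number of curves.

We work with another function. The value $F(z_0)$ is the zero of
the Taylor polynomial of $f$ of degree one at $z_0$. Here
we take the Taylor polynomial $T$ of degree $n$ and study
$$w=f/T.$$
Where \cite{BEL} has growth estimates, we use an exact count of
oscillations on semicircles, Lemma \ref{osc}. When $z_0$ is not real, $w$ is in
general not real either, and the curves may cross the real axis. We show that
the number of curves lost in this way is at most the number of zeros of $T$ in
the lower half-plane.

Comparing the order of contact of two functions with the zeros and poles of
their quotient is also the idea of the order stars of Wanner, Hairer and
N{\o}rsett \cite{WHN}. Iserles used order stars to bound the blocks in the
Pad\'e tables of certain functions; see \cite{Is,IN}. This is the closest
earlier work that I know to the real case below.

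The bounds in Theorem \ref{mult} come from a more general statement, about all
points of contact of $f$ with an arbitrary polynomial. As usual,
$x^+=\max\{x,0\}$.

\begin{thm}\label{contact}
Let $f$ and $q$ be as in $(\ref{class})$, and let $T$ be a polynomial of degree
$d\geq0$, with $T\not\equiv0$ and $T\not\equiv f$. Let $E$ be the set of zeros of
$f-T$ which are not zeros of $f$, and let $N(z)$ be the multiplicity of $z\in E$.
Then
\begin{equation}\label{A}
\sum_{z\in E\cap H}(N(z)-1)\leq d+q.
\end{equation}
If $T$ is real, then
\begin{equation}\label{B}
\sum_{z\in E\setminus\R}(N(z)-1)+\sum_{z\in E\cap\R}(N(z)-2)^+\leq d+2q.
\end{equation}
\end{thm}

In the situation of Theorem \ref{mult} we may assume by symmetry that
$\Im z_0\geq0$. Let $T$ be the Taylor polynomial of $f$ of degree $n$ at $z_0$.
Then $d=n$ and $N(z_0)=n+m+1$, so (\ref{A}) gives $m\leq q$ for $z_0\in H$, and
(\ref{B}) gives $m\leq2q+1$ for real $z_0$. The assertion about equality is
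proved in \S\ref{equality}.

Applying (\ref{B}) to $Sf$ extends Theorem \ref{gap} to rational approximation.

\begin{cor}\label{c3}
Let $f\in U_{2p}$ with $f(0)\neq0$. Let $T$ and $S$ be coprime real polynomials
of degrees $d$ and $k$, with $S(0)\neq0$, and let $S$ have $\nu$ distinct zeros
in $H$. If $f-T/S$ has a zero of finite order $d+k+b$ at the origin, where
$b\geq1$, then
$$b+(k-2\nu)\leq2p+2.$$
\end{cor}

Here $b$ is the size of the block occupied by $T/S$ in the Pad\'e table of $f$.
Thus, for transcendental $f$, all blocks have size at most $2p+2$, and each
Pad\'e approximant has at most $2p+1$ finite real poles. The case $d=0$ shows
that the conclusion of Theorem \ref{gap} also holds for $1/f$.

\section{Preliminaries}

The class $V_{2p}$ enters the proof only through the following lemma.

\begin{lem}\label{osc}
Let $g\in V_{2p}$, $r>0$ and $K>0$. There do not exist angles
$0<\theta_0<\theta_1<\ldots<\theta_{2p+2}<\pi$ such that
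$|g(re^{i\theta_j})|>K$ for even $j$ and $|g(re^{i\theta_j})|<K$ for odd $j$.
\end{lem}

\noindent{\em Proof.}
By Hadamard's factorization, $g$ is a locally uniform limit of functions
\begin{equation}\label{fin}
Cz^l\exp\left(Q(z)-az^{2p+2}\right)\prod_{k=1}^M\left(1-\frac{z}{x_k}\right),
\end{equation}
where $a\geq0$, the $x_k$ are real, and $Q$ is a real polynomial of degree at
most $2p+1$. Put $z=re^{i\theta}$ and $c=\cos\theta\in(-1,1)$. Then $\Re z^k$ is
a polynomial in $c$ of degree $k$ with positive leading coefficient. Also, for
real $x\neq0$,
$$
\log\left|1-\frac zx\right|=\frac12\log\left(1-\frac{2rc}{x}+\frac{r^2}{x^2}\right),
$$
and the derivative of this of order $2p+2$ with respect to $c$ is
$$
-\frac{(2p+1)!}{2}\left(\frac{2r/x}{1-2rc/x+r^2/x^2}\right)^{2p+2}<0.
$$
Hence the logarithm of the modulus of (\ref{fin}), as a function of $c$, has
non-positive derivative of order $2p+2$. Its divided differences of that order
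are therefore non-positive. Passing to the limit, we find that
$h(c)=\log|g(re^{i\theta})|-\log K$ satisfies
$$
\sum_{j=0}^{2p+2}\frac{h(c_j)}{\prod_{i\neq j}(c_j-c_i)}\leq0,
\qquad c_j=\cos\theta_j .
$$
The $c_j$ decrease, so the $j$th denominator has sign $(-1)^j$. For angles as in
the statement, every term of the sum would be positive.
\hfill$\Box$
\vspace{.1in}

The next lemma is a form of the argument behind the Hermite--Biehler theorem.

\begin{lem}\label{hb}
Let $P$ be a polynomial with non-real leading coefficient, with no real zeros,
and with $d_-$ zeros in the lower half-plane. Assume that $\Im(P'(x)/P(x))\neq0$
whenever $x$ and $P(x)$ are both real. Then there are at most $d_-$ real points
$x$ at which $P(x)$ is real and $\Im(P'(x)/P(x))<0$.
\end{lem}

\noindent{\em Proof.}
Let $P$ have $d_+$ zeros in $H$, and let $\varphi$ be a continuous branch of
$\arg P$ on $\R$, so that $\varphi'=\Im(P'/P)$. Let $n_+$ and $n_-$ be the numbers
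of points at which $\varphi$ is a multiple of $\pi$ and $\varphi'$ is positive or
negative, respectively. These points are zeros of the non-zero real polynomial
$\Im P(x)$, and so $n_++n_-\leq d_++d_-$. The limits $\varphi(\pm\infty)$ are not
multiples of $\pi$, and $\varphi(+\infty)-\varphi(-\infty)=\pi(d_+-d_-)$. Thus
$n_+-n_-=d_+-d_-$. Subtraction gives $n_-\leq d_-$.
\hfill$\Box$
\vspace{.1in}

We also need the standard facts on continuation of inverse branches. Let $w$ be
non-constant and meromorphic in the plane. Let $\Gamma:[0,\infty)\to\C$ be a
simple path tending to infinity, such that $\Gamma(t)$ is not a critical value of
$w$ for $t>0$. By a {\em lift} of $\Gamma$ we mean a path
$\gamma:[0,t^*)\to\C$ with $w(\gamma(t))=\Gamma(t)$ which cannot be extended to a
longer interval.

\begin{lem}\label{lift}
A zero of $w-\Gamma(0)$ of multiplicity $N$ is the initial point of exactly $N$
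lifts. Distinct lifts can meet only at their initial points. Each lift tends
either to infinity or to a pole of $w$, and at most $\mu$ lifts tend to a given
pole of multiplicity $\mu$.
\end{lem}

\noindent{\em Proof.}
The first two statements follow from the local form of $w$ and its local
injectivity over $\Gamma(t)$, $t>0$. The cluster set of a lift on the sphere, as
$t\to t^*$, is connected. It is also countable, since $w$ takes a single value at
its finite points. So it consists of one point. If this point is finite then
$t^*=\infty$, since otherwise the lift could be extended, and the point is a
pole. Finally, $w$ is $\mu$-valent near a pole of multiplicity $\mu$.
\hfill$\Box$

\section{Proof of Theorem \ref{contact}}\label{main}

Put $w=f/T$. If $w$ is constant then $E$ is empty, so assume that it is not. The
function $w$ has at most $d$ poles, counting multiplicity, and $w-1$ has a zero
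of multiplicity $N(z)$ at each $z\in E$. It is enough to estimate the
contribution of a finite set $Z\subseteq E$. We treat two cases together:
\vspace{.1in}

(a) $T$ is arbitrary and $Z\subseteq H$;

(b) $T$ is real and $Z\subseteq H\cup\R$.
\vspace{.1in}

For $z\in Z$ let $B_z$ be the component of $\{|w-1|<\sigma\}$ containing $z$. Fix
$\sigma\in(0,1)$ so small that the $B_z$ are Jordan domains with disjoint
closures, that $\overline{B_z}\subseteq H$ for $z\in H$, and that in $B_z$ we have
$w=1+\zeta^{N(z)}$, where $\zeta$ maps $B_z$ conformally onto a disc centred at
$0$. Radii and sectors of $B_z$ are understood in the coordinate $\zeta$. We call
the $N(z)$ sectors in which $\Re w>1$ the {\em lobes} at $z$. Between any two
lobes, on either side, there is a radius along which $w$ decreases from $1$ to
$1-\sigma$.

Choose $\omega$ with
$$|\omega-1|=\sigma,\qquad \Re\omega>1,\qquad \Im\omega>0,$$
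and let $\Gamma$ be the segment $[1,\omega]$ followed by the ray
$\{t\omega:t\geq1\}$. The real part and the distance from $1$ both increase along
$\Gamma$, and $\Gamma\setminus\{1\}\subseteq H$. By avoiding countably many
$\omega$ we ensure that $\Gamma\setminus\{1\}$ contains no critical value of $w$.
In case (b) the same then holds for the conjugate path $\overline\Gamma$.

In case (a) we need one more condition. Write $T=T_0T_1$, where $T_0$ is a real
polynomial with only real zeros and $T_1$ has no real zeros. We require that
\begin{equation}\label{P}
P=\omega T_1
\end{equation}
satisfy the hypotheses of Lemma \ref{hb}. This excludes only finitely many
$\omega$. Indeed, either $\Im(T_1'/T_1)$ has finitely many real zeros, or
$\arg T_1$ is constant on $\R$. In the second event $P$ is nowhere real on $\R$
once its leading coefficient is non-real.

From now on, lifts start at points of $Z$. They are lifts of $\Gamma$ in case
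(a), and of $\Gamma$ or $\overline\Gamma$ in case (b). In each lobe there starts
exactly one lift in case (a), and exactly two in case (b). A lift from $z$ runs
along a radius of $B_z$ and then enters none of the domains $B_{z'}$, $z'\in Z$.
After leaving $B_z$ it satisfies
\begin{equation}\label{large}
|w|\geq\Re\omega>1.
\end{equation}
We say that a lift {\em escapes} if it tends to infinity and lies in $H$, apart
possibly from its initial point. Let $e(z)$ be the number of escaping lifts from
$z$, and let $s(z)$ be the number of lobes in which they start.

\begin{lem}\label{star}
In both cases,
$$\sum_{z\in Z}(s(z)-1)^+\leq q.$$
\end{lem}

The proof is postponed to \S\ref{starpf}. We first count the lifts that do not
escape.

\begin{lem}\label{lossA}
In case {\rm (a)}, at most $d$ lifts fail to escape.
\end{lem}

\noindent{\em Proof.}
Let $T$ have $d_-$ zeros in the open lower half-plane. Suppose that a lift
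$\gamma$ meets $\R$, and let $x$ be the first point where it does so. The part of
$\gamma$ over $[1,\omega]$ lies in $H$. So near $x$ we may parametrize $\gamma$ by
$w(\gamma(t))=t\omega$, with $t>1$. The function $f/T_0=wT_1$ is real on $\R$, and
is finite and non-zero at $x$. Hence $P(x)$ is real, with $P$ as in (\ref{P}),
and
$$
\Im\frac{w'(x)}{w(x)}=-\Im\frac{P'(x)}{P(x)}\neq0.
$$
The tangent vector of $\gamma$ at $x$ is a positive multiple of $w(x)/w'(x)$. Its
imaginary part is non-positive, because $\gamma$ arrives from $H$. It follows
that $\Im(P'(x)/P(x))<0$. Distinct lifts give distinct points $x$, so by Lemma
\ref{hb} at most $d_-$ lifts meet $\R$.

Every other lift stays in $H$. If it does not escape, it tends to a pole of $w$
in $H\cup\R$. By Lemma \ref{lift} this happens for at most $d-d_-$ lifts.
\hfill$\Box$
\vspace{.1in}

In case (a) we have $e(z)=s(z)$, and Lemmas \ref{star} and \ref{lossA} give
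$$
\sum_{z\in Z}(N(z)-1)=\sum_{z\in Z}(N(z)-e(z))+\sum_{z\in Z}(e(z)-1)\leq d+q.
$$
This proves (\ref{A}).

In case (b) the function $w$ is real or infinite on $\R$, so no lift meets $\R$
after its initial point. Call a lift {\em upper} if it lies in $H$ after its
initial point. By symmetry, the number of upper lifts from $z$ is
$$
N^*(z)=2N(z)\quad(z\in H),\qquad N^*(z)=N(z)\quad(z\in\R).
$$

\begin{lem}\label{lossB}
In case {\rm (b)}, at most $d$ upper lifts fail to escape.
\end{lem}

\noindent{\em Proof.}
Such lifts tend to poles of $w$. Together with their mirror images in $\R$ they
give twice as many distinct lifts of $\Gamma$ or $\overline\Gamma$ which tend to
poles. By Lemma \ref{lift} there are at most $2d$ of these.
\hfill$\Box$
\vspace{.1in}

Since $e(z)\leq2s(z)$ in case (b), we obtain
$$
\sum_{z\in Z}(N^*(z)-2)^+\leq\sum_{z\in Z}(N^*(z)-e(z))
+2\sum_{z\in Z}(s(z)-1)^+\leq d+2q.
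$$
The non-real points of $E$ occur in conjugate pairs of equal multiplicity, and
(\ref{B}) follows.
\hfill$\Box$

\section{Proof of Lemma \ref{star}}\label{starpf}

Discard the points of $Z$ with $s(z)\leq1$. At each remaining point $z$ select
$s(z)$ escaping lifts which start in different lobes. Let $r$ be so large that
the disc $|z|<r$ contains all the $\overline{B_z}$ and all zeros of $S$ and $T$.
Stop each selected lift when it first reaches the circle $|z|=r$. The arcs from
one point $z$ form a {\em star} with centre $z$, and their endpoints on the
circle, which lie in $H$, are its {\em tips}. Different stars are disjoint. Let
$X$ be the union of the stars, and let $\Delta=\{z\in H:|z|<r\}$. We have
$|w|\geq1$ on $X$, and (\ref{large}) holds at the tips.

Order the tips of the star with centre $z$ by their arguments in $(0,\pi)$. Two
consecutive arcs of the star, together with the circular arc in $H$ between their
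tips, bound a Jordan domain $D\subseteq\Delta$. This gives $s(z)-1$ disjoint
domains $D$. The closure of each meets $\R$ at most in the point $z$.

The set $D\cap B_z$ is a sector, disjoint from $X$, whose sides lie in different
lobes. It therefore contains a point at which $w=1-\sigma/2$. Let $G(D)$ be the
component of $\Delta\setminus X$ containing this sector. Then $G(D)\subseteq D$.

\begin{lem}\label{distinct}
The domains $D$, taken over all the stars, give distinct components $G(D)$.
\end{lem}

\noindent{\em Proof.}
This is clear for two domains of the same star. Suppose that $G(D)=G(D')$, where
$D$ and $D'$ belong to stars with centres $z\neq z'$. Then $z'\in\overline D$.
Since the stars are disjoint, the star with centre $z'$ lies in $\overline D$, and
its tips lie strictly between two tips of the star with centre $z$. The same
holds with $z$ and $z'$ interchanged, which is impossible.
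\hfill$\Box$
\vspace{.1in}

Now assume that $\sum(s(z)-1)\geq q+1$. The function $f$ has only $\nu$ distinct
zeros in $H$. So by Lemma \ref{distinct} at least $q+1-\nu=p+1$ of the components
$G(D)$ contain no zero of $f$.

Let $G$ be one of these. The function $1/w=T/f$ is analytic in $G$ and continuous
on $\overline G$. Its modulus is at most $1$ on $X$, and equals
$(1-\sigma/2)^{-1}$ at some point of $G$. The boundary of $G$ lies in the union of
$X$ and the circle $|z|=r$. By the maximum principle, $\partial G$ contains a point
of this circle at which
\begin{equation}\label{small}
|w|\leq1-\sigma/2.
\end{equation}
This point lies on an open arc in $H$ between two consecutive tips of $X$. Each
such arc borders only one component of $\Delta\setminus X$, so different
components $G$ give different arcs.

We have thus found $2p+3$ points on the upper half of the circle $|z|=r$ at
which, in order of increasing argument, (\ref{large}) and (\ref{small}) hold
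alternately, beginning and ending with (\ref{large}). The constants $\sigma$ and
$\omega$ do not depend on $r$. On the other hand, there are $C>0$ and an integer
$l$ such that
$$
|w(z)|=\left|\frac{S(z)}{T(z)}\right||g(z)|=(1+o(1))\,Cr^l|g(z)|,\qquad|z|=r\to\infty.
$$
For large $r$ this contradicts Lemma \ref{osc}, with $K=C^{-1}r^{-l}$.
\hfill$\Box$

\section{The case of equality}\label{equality}

We complete the proof of Theorem \ref{mult}. Let $z_0$ be real and $m=2q+1$. Put
$a_j=f^{(j)}(z_0)/j!$ and $N=n+2q+2$, and let $T$ be the Taylor polynomial of
degree $n$ at $z_0$. We have to show that $a_na_N<0$.

Apply the construction of \S\ref{main}, case (b), with $Z=\{z_0\}$. There are $N$
upper lifts. At most $n$ of them tend to poles, by Lemma \ref{lossB}, and at most
$2(q+1)$ escape, by Lemma \ref{star}. Both bounds must therefore be attained, and
this has two consequences.
\vspace{.1in}

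(I) Every lobe in which an escaping lift starts contains two escaping lifts.

(II) Every zero of $T$, of multiplicity $\mu$, is a pole of $w$ of the same
multiplicity and is the limit of exactly $2\mu$ lifts. All of these are upper if
the zero lies in $H$. By symmetry, $\mu$ of them are upper if the zero is real.
\vspace{.1in}

Order the upper lifts by their initial directions, starting from the positive
real direction. Let $\gamma$ be the first that escapes, and let $k$ be the number
of upper lifts before it. We find the parity of $k$ in two ways.

By (I), $\gamma$ is the first of the two upper lifts in its lobe. Each earlier
lobe contains two upper lifts, except that a lobe bisected by the real axis to
the right of $z_0$ contains only one. Since
$$w(z)=1+\frac{a_N}{a_0}(z-z_0)^N+\ldots,$$
such a lobe exists precisely when $a_0a_N>0$. Thus $k$ is odd if and only if
$a_0a_N>0$.

Next, $\gamma$ divides $H$ into two domains. The $k$ earlier lifts lie in the
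domain $D$ which borders $(z_0,\infty)$, and the later ones lie in the other
domain. The earlier lifts are therefore exactly the upper lifts that tend to
poles in $D$ or on $(z_0,\infty)$. By (II), $k$ has the same parity as the number
of zeros of $T$ on $(z_0,\infty)$, counting multiplicity. As $T(z_0)=a_0$ and $T$
has leading coefficient $a_n$, we conclude that $k$ is odd if and only if
$a_0a_n<0$.

Hence $a_0a_N$ and $a_0a_n$ have opposite signs, and Theorem \ref{mult} is
proved.
\hfill$\Box$
\vspace{.1in}

To see that both bounds are attained for all $n$ and $p$, consider
$$
f(z)=(z-\varepsilon)^n\exp\left(b_1z+\ldots+b_{2p+1}z^{2p+1}-z^{2p+2}\right)\in U_{2p},
$$
where $\varepsilon$ and the $b_j$ are real and small. Let $\Pi$ be a real monic
polynomial of degree $2p+1$ close to $z^{2p+1}$. The remainder of $f^{(n+1)}$ on
division by $\Pi$ is
$$
R(z)=\frac1{2\pi i}\int_{|t|=1}\frac{\Pi(t)-\Pi(z)}{(t-z)\Pi(t)}f^{(n+1)}(t)\,dt.
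$$
It is a real polynomial of degree at most $2p$ and depends smoothly on all the
parameters. For $\varepsilon=0$, $b_1=\ldots=b_{2p+1}=0$ and $\Pi=z^{2p+1}$ we have
$$
R=0,\qquad\frac{\partial R}{\partial b_j}=\frac{(n+j)!}{(j-1)!}z^{j-1},\qquad f^{(n)}(0)=n!.
$$
By the implicit function theorem, for small $\varepsilon\neq0$ and every $\Pi$
close enough to $z^{2p+1}$, we can choose small $b_j$ so that $\Pi$ divides
$f^{(n+1)}$. The choice $\Pi=z^{2p+1}$ gives equality in (ii) at $z_0=0$. For
$p\geq1$ the choice $\Pi=z(z^2+\delta^2)^p$, with small $\delta>0$, gives equality
in (i) at $z_0=i\delta$.

Finally, a familiar construction from the theory of overconvergence shows that
finite order is essential. Start with $g_1(z)=z$ and $d_0=1$. Given a real
polynomial $g_k$, choose $d_k>d_{k-1}+k$ so large that the Taylor polynomial
$T_k$ of $e^{g_k}$ of degree $d_k$ has the following property: the function
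$h_k=\log(T_ke^{-g_k})$, with $h_k(0)=0$, is analytic and bounded by $2^{-k}$ for
$|z|\leq2k$. Note that $h_k(z)=O(z^{d_k+1})$ at the origin. Let $g_{k+1}-g_k$ be
the Taylor polynomial of $h_k$ of degree $d_k+k$. Cauchy's estimates give
$|g_{k+1}-g_k|\leq2^{-k}$ for $|z|\leq k$. So the $g_k$ converge to a non-constant
real entire function $g$, and
$$e^{g(z)}=T_k(z)+O(z^{d_k+k+1}),\qquad z\to0.$$
The zero-free function $e^g$ thus has $k$ consecutive zero coefficients for every
$k$.

\begin{thebibliography}{99}
\bibitem{BE} W. Bergweiler and A. Eremenko, Proof of a conjecture of P\'olya on
the zeros of successive derivatives of real entire functions, {\em Acta Math.}
197 (2006), 145--166.

\bibitem{BEL} W. Bergweiler, A. Eremenko and J.K. Langley, Real entire functions
of infinite order and a conjecture of Wiman, {\em Geom. Funct. Anal.} 13 (2003),
975--991; arXiv:math/0207229.

\bibitem{HL} W.K. Hayman and E.F. Lingham, {\em Research Problems in Function
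Theory}, Springer, 2019; arXiv:1809.07200.

\bibitem{Is} A. Iserles, Order stars and the structure of Pad\'e tableaux, in
{\em Pad\'e Approximation and its Applications}, Lecture Notes in Math. 1071,
Springer, 1984.

\bibitem{IN} A. Iserles and S.P. N{\o}rsett, {\em Order Stars}, Chapman and
Hall, 1991.

\bibitem{Le} B.Ya. Levin, {\em Distribution of Zeros of Entire Functions},
Amer. Math. Soc., 1980.

\bibitem{LeO} B.Ya. Levin and I.V. Ostrovskii, On the dependence of the growth
of an entire function on the distribution of the zeros of its derivatives,
{\em Amer. Math. Soc. Transl.} (2) 32 (1963), 323--357.

\bibitem{SS} T. Sheil-Small, On the zeros of the derivatives of real entire
functions and Wiman's conjecture, {\em Ann. of Math.} 129 (1989), 179--193.

\bibitem{WHN} G. Wanner, E. Hairer and S.P. N{\o}rsett, Order stars and
stability theorems, {\em BIT} 18 (1978), 475--489.
\end{thebibliography}
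\end{document}
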